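\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\GT}{\mathsf{GT}}
\newcommand{\GTSh}{\mathsf{GTSh}}
\newcommand{\GTh}{\widehat{\mathsf{GT}}}
\newcommand{\PaB}{\mathsf{PaB}}
\newcommand{\NFI}{\mathsf{NFI}}
\newcommand{\Dessin}{\mathsf{Dessin}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\PB}{\mathrm{PB}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\PR}{\mathscr{PR}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hcP}{\widehat{\mathcal{P}}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
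\newcommand{\la}{\lambda}

\title{$\GT$-shadows, child's drawings and one full twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
V. Dolgushev proved that $\GT$-shadows act on child's drawings, that this action is compatible with that of the Grothendieck-Teichmueller group $\GTh$, and that charming $\GT$-shadows preserve passports. We deduce all three theorems from one observation: in the operad of parenthesized braids, each of the three loops that define a passport is a conjugate of a copy of the full twist on two strands. The proof involves no calculation with the hexagon or pentagon relations. It applies to every $\GT$-shadow, charming or not.
\end{abstract}

\tableofcontents

\section{Introduction}

The Grothendieck-Teichmueller group $\GTh$ of V. Drinfeld \cite[Section 4]{Drinfeld} contains the absolute Galois group of $\mathbb{Q}$ \cite{Ihara}, and the Galois action on child's drawings extends to it. To get hold of the orbits, one replaces $\GTh$ by finite approximations, an idea due to D. Harbater and L. Schneps \cite{HS}. The approximations considered here are the $\GT$-shadows of V. Dolgushev, K. Le and A. Lorenz \cite{DLL}. They are the isomorphisms between certain finite quotients of the (truncated) operad $\PaB$ of parenthesized braids, and they form a groupoid $\GTSh$.

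Paper \cite{D} contains three theorems about this groupoid:
\begin{itemize}
\item $\GT$-shadows act on child's drawings \cite[Theorem 3.1]{D};
\item an element of $\GTh$ acts in the same way as its shadows do \cite[Theorem 3.2]{D};
\item charming $\GT$-shadows preserve passports \cite[Theorem 3.16]{D}.
\end{itemize}
We prove them together as Theorem \ref{thm:main}, and we remove the word ``charming'' from the third.

Here is the idea. A child's drawing is a finite transitive set for the free group generated by the braids $x=\si_1^2$ and $y=\si_2^2$. Its passport records the cycle structures of $x$, $y$ and $xy$. Let $t$ be the full twist on two strands. Adding a straight strand to $t$ gives $x$ or $y$. Doubling a strand of $t$ gives $\si_2\si_1^2\si_2$, and
\[
xy=\si_2^{-1}\,(\si_2\si_1^2\si_2)\,\si_2 .
\]
A $\GT$-shadow respects these operations and sends $t$ to another generator $t^\la$ of the cyclic group $\langle t\rangle$. So it sends each of $x$, $y$, $xy$ to a conjugate of its $\la$-th power (Proposition \ref{prop:twist}). Each of the three theorems then takes a few lines.

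As in \cite{D}, the action is obtained by precomposing with an isomorphism of finite groups, and the comparison with $\GTh$ is formal. The saving lies in the other steps. Proposition \ref{prop:twist} replaces the formulas that \cite{D} imports from \cite[Proposition 2.3, Corollary 2.8]{DLL}, the surjectivity argument of \cite[Proposition 2.1]{D}, the three propositions of \cite[Appendix A]{D}, and the word calculation in the proof of \cite[Theorem 3.16]{D}.

The principle that inertia generators go to conjugates of their powers is classical. For the Galois action it is M. Fried's branch cycle argument \cite{Fried}. For $\GTh$ it is part of the description by outer automorphisms in \cite{HS2}, and tracking a twist through a change of bracketing is a familiar device there (see, for example, \cite[Section 2]{LNS}). The closest finite analogue we know is due to P. Guillot \cite[Section 2.2]{Guillot}. His automorphisms are required by definition to commute, up to inner automorphisms, with the symmetries permuting $x$, $y$ and $(xy)^{-1}$, so a condition on $x$ passes to $y$ and $xy$. His groups are defined differently from $\GT$-shadows, and the comparison is not immediate \cite[Introduction]{DG}. Our contribution is to read the principle directly off the operadic definition of a $\GT$-shadow.

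\subsection*{Organization of the paper}
Section \ref{sec:background} sets up the objects that occur in the theorem and contains nothing new. The proof is in Section \ref{sec:action}. Section \ref{sec:Abelian} draws a quick consequence for Abelian child's drawings. Appendix \ref{app:hexagons}, which is not used elsewhere, derives the formula for $xy$ for readers who define $\GT$-shadows by equations.

\subsection{Notational conventions}
We write $\B_n$ and $\PB_n$ for the braid group and the pure braid group, and $\si_i$ for the Artin generators. In $\B_3$ we put
\[
x:=\si_1^2,\qquad y:=\si_2^2,\qquad c:=(\si_1\si_2\si_1)^2 .
\]
It is standard \cite[Section 1.3]{KT} that $c$ is central, that $\F_2:=\langle x,y\rangle$ is free of rank two, and that
\begin{equation}\label{PB3}
\PB_3=\F_2\times\langle c\rangle .
\end{equation}
An element keeps its name when we pass to a quotient. Morphisms are composed from right to left, a \textbf{loop} is an automorphism of an object, and a \textbf{cofunctor} is a contravariant functor. All maps of operads are the identity on objects.

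\section{Background material}\label{sec:background}

\subsection{Reminder of $\PaB$ and $\GT$-shadows}

The objects of the groupoid $\PaB(n)$ are the fully parenthesized orderings of the labels $1,\dots,n$. A morphism $\ga$ between two objects is given by a braid $|\ga|\in\B_n$ whose strands join equal labels, and $|\ga\ga'|=|\ga|\,|\ga'|$. Thus the loops at any object form the group $\PB_n$. The group $S_n$ changes the labels and leaves the braid alone. The insertion
\[
\circ_i:\PaB(n)\times\PaB(k)\to\PaB(n+k-1)
\]
is the functor that replaces the strand labelled $i$ in the first braid by a thin copy of the second braid. See \cite[Appendix A]{DLL} for details. We need four morphisms:
\[
\begin{array}{llll}
e:12\to12, & |e|=1, \qquad & t:12\to12, & |t|=\si_1^2,\\[2pt]
\beta:12\to21, & |\beta|=\si_1, \qquad & \alpha:(12)3\to1(23), & |\alpha|=1 .
\end{array}
\]
The operation $\ga\mapsto\ga\circ_i e$ doubles a strand. The operations $\ga\mapsto e\circ_1\ga$ and $\ga\mapsto e\circ_2\ga$ add a straight strand on the right and on the left, respectively.

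Let $\NFI_{\PB_4}(\B_4)$ be the set of normal subgroups of $\B_4$ that have finite index and lie in $\PB_4$. For such a subgroup $\N$, put $\N_{\PB_4}:=\N$. For $n=3$ and then $n=2$, let $\N_{\PB_n}$ consist of the pure braids that land in $\N_{\PB_{n+1}}$ under each of the doubling and adding operations above. Identify two parallel morphisms $\ga,\ga'$ of $\PaB(n)$, $2\le n\le4$, if $|\ga^{-1}\ga'|\in\N_{\PB_n}$. The result is an operad $\Q_\N$ in finite groupoids, truncated at arity $4$ \cite[Section 2.2]{DLL}. It comes with a projection $\cP_\N:\PaB^{\le4}\to\Q_\N$.

A \textbf{$\GT$-shadow} from $\K$ to $\N$ is an isomorphism of truncated operads
\[
T:\Q_\K\to\Q_\N
\]
\cite[Section 1.2]{DLL}. These are the morphisms of a groupoid $\GTSh$ with the set of objects $\NFI_{\PB_4}(\B_4)$. A pair $(m,f)\in\mathbb{Z}\times\PB_3$ \textbf{represents} $T$ if
\begin{equation}\label{mf}
T(\beta)=\beta\,t^m,\qquad T(\alpha)=\alpha f .
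\end{equation}
Such a pair exists because $T$ fixes objects. One calls $T$ \textbf{practical} if $f$ can be chosen in $\F_2$, and \textbf{charming} if $f$ can be chosen in $[\F_2,\F_2]$. Paper \cite{D} works with practical $\GT$-shadows throughout. We impose neither condition.

One can equally well view $\GT$-shadows as onto maps $\PaB^{\le4}\to\Q_\N$. This is \cite[Proposition 2.11]{DLL}, and we include a proof for completeness.

\begin{prop}\label{prop:kernel}
Every onto map of truncated operads $S:\PaB^{\le4}\to\Q_\N$ equals $T\circ\cP_\K$ for a unique $\K\in\NFI_{\PB_4}(\B_4)$ and a unique $T\in\GTSh(\K,\N)$.
\end{prop}

\begin{proof}
For an object $\tau$ of arity $n$, let $K_\tau\le\PB_n$ be the kernel of $S$ on $\Aut(\tau)$. It has finite index, and by equivariance it does not depend on the labels of $\tau$. For $u:\tau\to\tau'$ we have $K_{\tau'}=|u|K_\tau|u|^{-1}$. Taking $|u|=1$ shows that $K_\tau=:K_n$ depends only on $n$. Taking $u$ arbitrary then shows that $K_n$ is normal in $\B_n$. The only possible choice of $\K$ is $K_4$.

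For $n=2,3$, a loop $\ga$ in $\Q_\N(n)$ is trivial exactly when all $\ga\circ_i e$ and $e\circ_j\ga$ are trivial. Since $S$ commutes with these operations, $K_3=\K_{\PB_3}$ and $K_2=\K_{\PB_2}$. So $S$ and $\cP_\K$ identify the same morphisms.
\end{proof}

\subsection{From $\GTh$ to the groupoid $\GTSh$}

The group $\GTh$ consists of the continuous automorphisms of the profinite completion $\widehat{\PaB}$. Let $\hcP_\N:\widehat{\PaB}{}^{\le4}\to\Q_\N$ be the continuous extension of $\cP_\N$. For $\hat T\in\GTh$, the map $\hcP_\N\circ\hat T$ stays onto when restricted to the dense suboperad $\PaB^{\le4}$. By Proposition \ref{prop:kernel} and continuity, there are a unique $\K=:\N^{\hat T}$ and a unique $T_\N\in\GTSh(\K,\N)$ with
\begin{equation}\label{square}
T_\N\circ\hcP_\K=\hcP_\N\circ\hat T .
\end{equation}
Composing two such identities and using uniqueness, we see that $\N\mapsto\N^{\hat T}$ is a right action and that $\hat T\mapsto T_\N$ is a functor
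\[
\PR:\GTh_{\NFI}\to\GTSh .
\]
Here $\GTh_{\NFI}$ is the transformation groupoid: its morphisms from $\K$ to $\N$ are the elements $\hat T$ with $\N^{\hat T}=\K$.

\subsection{Child's drawings and the category $\Dessin$}

A \textbf{child's drawing} of degree $d$ is the $S_d$-conjugacy class $[\psi]$ of a homomorphism $\psi:\F_2\to S_d$ with transitive image. This image is its \textbf{monodromy group}. Its \textbf{passport} is the triple of cycle structures of $\psi(x)$, $\psi(y)$ and $\psi(xy)^{-1}$. The last permutation may of course be replaced by $\psi(xy)$.

Every $\hat T\in\GTh$ restricts to an automorphism of $\widehat{\F}_2\le\widehat{\PB}_3=\Aut((12)3)$ \cite[Remark 1.1]{DLL}. The action of $\GTh$ on child's drawings is defined by
\[
\A(\hat T)[\psi]:=\big[\hat\psi\circ\hat T|_{\F_2}\big],
\]
where $\hat\psi:\widehat{\F}_2\to S_d$ is the continuous extension of $\psi$.

The loops at $(12)3$ in $\Q_\N$ form the group $\PB_3/\N_{\PB_3}$. We denote by $G_\N$ its subgroup generated by $x$ and $y$, so that
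\[
G_\N=\F_2/(\F_2\cap\N_{\PB_3}).
\]
A child's drawing $[\psi]$ is \textbf{subordinate} to $\N$ if $\psi$ factors through $G_\N$. In that case we also write $\psi$ for the induced map $G_\N\to S_d$. Let $\Dessin(\N)$ be the set of these child's drawings. The category $\Dessin$ has the same objects as $\GTSh$, and its morphisms from $\N$ to $\K$ are all maps $\Dessin(\N)\to\Dessin(\K)$.

\section{$\GT$-shadows act on child's drawings and preserve passports}\label{sec:action}

\subsection{Three copies of the full twist}

The following proposition contains the only calculation that we need.

\begin{prop}\label{prop:twist}
Let $(m,f)$ represent $T\in\GTSh(\K,\N)$ and put $\la:=2m+1$. For each $g\in\{x,y,xy\}$ there is $h\in G_\N$ such that, in $\PB_3/\N_{\PB_3}$,
\begin{equation}\label{key}
T(g)=h^{-1}g^\la h\qquad\text{and}\qquad\langle g^\la\rangle=\langle g\rangle .
\end{equation}
Moreover, $T(x)=x^\la$ and $T(y)=f^{-1}y^\la f$.
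\end{prop}

\begin{proof}
The loop $t$ is the composition of $\beta$ with its relabelled copy. By \eqref{mf}, $T$ sends each factor to a morphism with the braid $\si_1^\la$, so $T(t)=t^\la$. Since $T$ is onto and $t$ generates $\Aut(12)$, we have $\langle t^\la\rangle=\langle t\rangle$ in $\Q_\N$.

Let $\theta\in S_3$ exchange the labels $2$ and $3$. Each row of the following table defines a functor $\iota$ from arity $2$ to arity $3$ and a morphism $u:(12)3\to\iota(12)$.
\[
\begin{array}{c|c|c|c|c}
g & \iota(\ga) & \iota(12) & |\iota(t)| & |u|\\ \hline
x & e\circ_1\ga & (12)3 & \si_1^2 & 1\\
y & e\circ_2\ga & 1(23) & \si_2^2 & 1\\
xy & \theta(\ga\circ_1e) & (13)2 & \si_2\si_1^2\si_2 & \si_2
\end{array}
\]
The last two columns show that $g=u^{-1}\iota(t)\,u$ in every row. As a map of operads, $T$ commutes with $\iota$. Hence
\[
T(g)=T(u)^{-1}\,\iota(t)^\la\,T(u)=h^{-1}g^\la h,\qquad h:=u^{-1}T(u).
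\]
In the first row $h=1$, and in the second row $u=\alpha$ and $h=f$. In every row $h$ is a loop at $(12)3$, so by \eqref{PB3} we can move it into $G_\N$ by dropping a central factor. Finally, the homomorphism $\ga\mapsto u^{-1}\iota(\ga)u$ on $\Aut(12)$ turns $\langle t^\la\rangle=\langle t\rangle$ into $\langle g^\la\rangle=\langle g\rangle$.
\end{proof}

\subsection{The action, its compatibility with $\GTh$, and its invariants}

\begin{thm}\label{thm:main}
Let $(m,f)$ represent $T\in\GTSh(\K,\N)$ and let $[\psi]\in\Dessin(\N)$ have degree $d$. Define\footnote{By \eqref{PB3}, $f^{-1}y^{2m+1}f$ lies in $\F_2$ for every $f\in\PB_3$.} $\psi^{(m,f)}:\F_2\to S_d$ by
\[
\psi^{(m,f)}(x):=\psi(x^{2m+1}),\qquad\psi^{(m,f)}(y):=\psi(f^{-1}y^{2m+1}f).
\]
\begin{itemize}
\item[a)] The homomorphism $\psi^{(m,f)}$ depends only on $\psi$ and $T$. It represents a child's drawing of degree $d$ subordinate to $\K$. The rules $\A^{sh}(\N):=\N$ and $\A^{sh}(T)[\psi]:=[\psi^{(m,f)}]$ define a cofunctor $\A^{sh}:\GTSh\to\Dessin$.

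\item[b)] For every $\hat T\in\GTh$, we have $\A(\hat T)[\psi]=\A^{sh}(T_\N)[\psi]$. Thus $\A$ gives a cofunctor $\GTh_{\NFI}\to\Dessin$, which is the identity on objects, and $\A=\A^{sh}\circ\PR$.

\item[c)] The child's drawings $[\psi^{(m,f)}]$ and $[\psi]$ have the same monodromy group and the same passport.
\end{itemize}
\end{thm}

\begin{proof}
a) Proposition \ref{prop:twist} gives $T(G_\K)\subset G_\N$. Applied to the $\GT$-shadow $T^{-1}$, it gives $T^{-1}(G_\N)\subset G_\K$. So $T$ restricts to an isomorphism $G_\K\to G_\N$. By the formulas for $T(x)$ and $T(y)$, the homomorphism $\psi^{(m,f)}$ is the composition
\begin{equation}\label{pullback}
\F_2\twoheadrightarrow G_\K\xrightarrow[\ \simeq\ ]{T}G_\N\xrightarrow{\ \psi\ }S_d .
\end{equation}
Hence it depends only on $\psi$ and $T$, factors through $G_\K$, and has the same transitive image as $\psi$. Precomposition with $T$ commutes with conjugation in $S_d$, respects identities and reverses the order of composition. So $\A^{sh}$ is a cofunctor.

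b) On $\widehat{\F}_2$ we have $\hat\psi=\psi\circ\hcP_\N$, since both sides are continuous and agree on $\F_2$. For $w\in\F_2$, identity \eqref{square} therefore gives $\hat\psi(\hat T(w))=\psi(T_\N(w))$. The right hand side is \eqref{pullback} for the $\GT$-shadow $T_\N$.

c) We saw in a) that the images coincide. Let $g\in\{x,y,xy\}$. By \eqref{key} and \eqref{pullback}, the permutation $\psi^{(m,f)}(g)$ is conjugate to $\psi(g)^{2m+1}$. The latter generates the same cyclic group as $\psi(g)$, so it has the same orbits and hence the same cycle structure.
\end{proof}

\begin{remark}
Restricting a) to practical $\GT$-shadows gives \cite[Theorem 3.1]{D}, and restricting c) to charming ones gives \cite[Theorem 3.16]{D}. Part b) is \cite[Theorem 3.2]{D}. There the target of $\PR$ is written as the subgroupoid of charming $\GT$-shadows, which contains every $T_\N$ by \cite[Proposition 2.20]{DLL}. This does not affect the identity $\A=\A^{sh}\circ\PR$.
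\end{remark}

\section{Abelian child's drawings}\label{sec:Abelian}

We also recover \cite[Corollary 4.7]{D}.

\begin{cor}
If the monodromy group of $[\psi]\in\Dessin(\N)$ is Abelian, then every $\GT$-shadow with the target $\N$ fixes $[\psi]$.
\end{cor}

\begin{proof}
Put $A:=\psi(\F_2)$. By \eqref{key}, $\psi^{(m,f)}$ is $\psi$ followed by the endomorphism $a\mapsto a^{2m+1}$ of $A$. This endomorphism is onto by Theorem \ref{thm:main}, hence bijective. So $\psi$ and $\psi^{(m,f)}$ have the same kernel in $\F_2$. A transitive Abelian permutation group has trivial point stabilizers. Thus both homomorphisms describe the $\F_2$-set $\F_2/\ker(\psi)$.
\end{proof}

\appendix

\section{Multiplying the two hexagon relations}\label{app:hexagons}

The gentle $\GT$-shadows of \cite{DG} are defined by equations in a quotient of $\B_3$, with no operads. In that language, the third row of our table becomes the product of the two hexagon relations. A similar cancellation of $f$ is used in \cite[Section 2.2]{DG} to find the image of $c$.

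\begin{prop}
Let $\M$ be a normal subgroup of $\B_3$ and let $(m,f)\in\mathbb{Z}\times\PB_3$. Put $\la:=2m+1$, $a:=\si_1^\la$ and $b:=f^{-1}\si_2^\la f$. Assume that the hexagon relations
\[
ab\equiv f^{-1}\si_1\si_2\,x^{-m}c^m,\qquad ba\equiv\si_2\si_1\,y^{-m}c^mf
\]
hold modulo $\M$. Then the pure braid $h:=\si_2^{-1}b$ satisfies
\[
x^\la\,f^{-1}y^\la f\equiv h^{-1}(xy)^\la h\pmod{\M}.
\]
\end{prop}

\begin{proof}
Put $s:=\si_2\si_1^2\si_2=\si_2(xy)\si_2^{-1}$. Since $c=\si_1s\si_1$ is central, $s=x^{-1}c$. The braid relation gives $y\,\si_1\si_2=\si_1\si_2\,x$. Hence
\[
(ba)(ab)\equiv\si_2\si_1\,y^{-m}\si_1\si_2\,x^{-m}c^{2m}=s\,x^{-2m}c^{2m}=s^\la .
\]
Conjugating by $b$, we get $a^2b^2\equiv b^{-1}s^\la b$, which is the claim.
\end{proof}

For a gentle $\GT$-shadow with the target $\M$, the integer $\la$ is by definition coprime to the orders of $x$, $y$ and $c$ modulo $\M$. It is then also coprime to the order of $xy$, which is conjugate to $x^{-1}c$. So, if $\psi:\F_2\to S_d$ is trivial on $\F_2\cap\M$, then $\psi^{(m,f)}(g)$ and $\psi(g)$ again have the same cycle structure for $g=x,y,xy$.

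\end{document}
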